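# The EGL formula for stable pairs on local curves from the residue theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oblomkov expressed the one-leg stable pairs vertex with descendents, and with it the equivariant descendent theory of $\mathcal O(d_1)\oplus\mathcal O(d_2)\to\mathbb P^1$, as an iterated contour integral. We give a short proof that uses only the standard localization formula and the residue theorem in one variable.

## 1. Introduction

Let $X$ be the total space of $\mathcal O(d_1)\oplus\mathcal O(d_2)\to\mathbb P^1$. The main theorem of [O] (Theorem 1.0.1) writes the degree $n$ equivariant stable pairs series of $X$, with arbitrary descendents at $0$ and $\infty$, as the integral of an explicit $2n$-form over circles of radii $0\ll R_1\ll\dots\ll R_{2n}$. Its substance is an $n$-fold integral formula for the bare one-leg vertex [O, Theorem 3.2.1].

**Previous work.** The only proof I know is the one in [O]. It has three parts.

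1. The geometry of the nested Hilbert scheme $\mathrm{Hilb}_{n,n-1}(\mathbb C^2)$ and the push-forward formula of Ellingsrud, Göttsche and Lehn [EGL] give a contour formula for tautological integrals on $\mathrm{Hilb}_n(\mathbb C^2)$. Its K-theoretic version is due to Neguţ [Neg].
2. Vertex weights are compared column by column. A case analysis of zeros against poles shows that inadmissible columns have weight zero.
3. Two vertices are glued using Okounkov's interpolation polynomials.

Different formulas for this vertex or these invariants use Mellin–Barnes integrals [AO], Jeffrey–Kirwan residues [KN], or Bethe roots [S].

**What is new.** We prove both theorems, for all $n,d_1,d_2$ and all insertions, from one elementary identity (Proposition 2).

- No geometry of Hilbert schemes is used. The formula in part 1 is a special case of the identity.
- No vanishing argument is needed. The integrand telescopes to a function whose poles are the admissible changes of a single column, so inadmissible configurations never arise.
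- An explicit product of linear forms suffices for gluing.

The proof also fills a gap. In [O], the formula of part 1 is proved for polynomial insertions and then applied to a rational function whose poles are not accounted for. Some of these poles cancel in pairs, and the others must be avoided or cleared. The printed vertex formula needs correcting on this point and in some of its factors. Section 4 lists the corrections, none of which restricts the invariants covered.

The induction on $n$ is that of [EGL, O]. Lemma 1 is essentially Kerov's description of transition and cotransition measures [K], and we prove it in full. Cancelling poles by moving one box is the idea behind Nekrasov's $qq$-characters [Nek]; it is also used for nested Hilbert schemes in [V]. The only result we quote is the localization formula (1), which is also the starting point of [O].

## 2. Statement

### The localization formula

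Let $t_1,t_2,t_3$ be the torus weights of the two fibre coordinates and the base coordinate at the fixed point $0\in X$. The weights at $\infty$ are
$$t_1'=t_1-d_1t_3,\qquad t_2'=t_2-d_2t_3,\qquad t_3'=-t_3 .$$
A prime always denotes this substitution. The invariants are rational in the $t_i$, so we take the $t_i$ to be complex numbers linearly independent over $\mathbb Q$. Put $s=t_1+t_2$ and $\mathbb N=\{0,1,2,\dots\}$.

A *character* is a finite formal sum $\sum m_ye^y$ with $m_y\in\mathbb Z$. Write
$$\mathsf e\Big(\sum m_ye^y\Big)=\prod y^{m_y},\qquad \overline{e^y}=e^{-y},\qquad x=e^{t_3},$$
$$P=(1-e^{t_1})(1-e^{t_2}),\qquad T(K)=K+e^{-s}\overline K-\overline PK\overline K .$$

We identify the box $(i,j)\in\mathbb N^2$ with the number $it_1+jt_2$, and order boxes coordinatewise. For a Young diagram $\lambda$, let $\operatorname{Add}\lambda$ and $\operatorname{Rem}\lambda$ be its sets of addable and removable boxes. Put
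$$Q_\lambda=\sum_{b\in\lambda}e^b,\qquad T_\lambda=T(Q_\lambda),\qquad e_\lambda=\mathsf e(T_\lambda).$$
Let $\mathrm{RPP}(\lambda)$ be the set of *reverse plane partitions* on $\lambda$, that is, weakly increasing maps $\rho:\lambda\to\mathbb N$. If $|\lambda|=n$, we list the boxes in any order and regard $\lambda$ as a point of $\mathbb C^n$ and $\rho$ as a point of $\mathbb N^n$. For $k\in\mathbb N^n$ put $|k|=\sum k_i$.

Define
$$V_\rho=\frac{T\big(\sum_{b\in\lambda}e^bx^{-\rho(b)}\big)-T_\lambda}{1-x},\qquad E_\lambda=\frac{T_\lambda}{1-x}+\frac{T'_\lambda}{1-x^{-1}},\qquad \chi_\lambda=\sum_{(i,j)\in\lambda}(1-id_1-jd_2),$$
$$C_{\vec m}(z,k)=\prod_r\operatorname{Coeff}_{u^{m_r}}\Big((1-e^{ut_1})(1-e^{ut_2})\sum_{i=1}^ne^{u(z_i-k_it_3)}\Big),$$
$$W_\lambda(\vec m)=\sum_{\rho\in\mathrm{RPP}(\lambda)}q^{|\rho|}\,\mathsf e(-V_\rho)\,C_{\vec m}(\lambda,\rho).$$

The localization formula of Pandharipande and Thomas ([PT]; see also [PP, §2]) states that
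$$\mathrm Z^X_{\mathrm{PT},n[\mathbb P^1]}\Big(\prod_r\mathrm{ch}_{m_r}([0])\prod_r\mathrm{ch}_{l_r}([\infty])\Big)=\sum_{|\lambda|=n}q^{\chi_\lambda}\,\mathsf e(-E_\lambda)\,W_\lambda(\vec m)\,W'_\lambda(\vec l\,).\tag{1}$$
Their vertex character is written in terms of $F=\sum_b e^bx^{-\rho(b)}/(1-x)$, and substituting this gives $V_\rho$.

A symmetric polynomial $\gamma(z_1,\dots,z_n)$ represents a tautological class on $\mathrm{Hilb}_n(\mathbb C^2)$. As in [O, §3.5], the *bare vertex* is
$$\mathrm Z^{\rm bare}(\vec m\mid\gamma)=\sum_{|\lambda|=n}\frac{\gamma(\lambda)}{e_\lambda}\,W_\lambda(\vec m).$$

### The integrand

Put
$$\omega(y)=\frac{y(y-s)}{(y-t_1)(y-t_2)},\qquad \Omega_n=\frac1{n!\,(t_1t_2)^n}\prod_{i<j}\omega(z_j-z_i)\prod_{i=1}^n\frac{dz_i}{2\pi\mathrm i\,z_i}.$$
For $m\in\mathbb Z$ let
$$[y]_m=\mathsf e\Big(e^y\,\frac{1-x^m}{1-x}\Big)=\begin{cases}\prod_{r=0}^{m-1}(y+rt_3),&m\ge0,\\[2pt] \prod_{r=1}^{-m}(y-rt_3)^{-1},&m<0.\end{cases}$$
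For $k\in\mathbb N^n$ let
$$\Pi_k(z)=\prod_i[z_i]_{-k_i}[-z_i-s]_{k_i}\prod_{i\ne j}\frac{[z_i-z_j-t_1]_{k_j-k_i}\,[z_i-z_j-t_2]_{k_j-k_i}}{[z_i-z_j]_{k_j-k_i}\,[z_i-z_j-s]_{k_j-k_i}}.$$
Expanding $T$ monomial by monomial gives
$$\Pi_k(z)=\mathsf e\left(\frac{T(\sum_i e^{z_i})-T(\sum_i e^{z_i}x^{-k_i})}{1-x}\right).\tag{2}$$
If $|k|=N$, the product of those denominator factors of $\Pi_k$ that involve $t_3$ divides the symmetric polynomial
$$D_N(z)=\prod_{0<|r|\le N}\Big(\prod_i(z_i+rt_3)\prod_{i\ne j}\ \prod_{a\in\{0,t_1,t_2,s\}}(z_i-z_j-a+rt_3)\Big).$$
By independence of the $t_i$, we have $D_N(\lambda)\neq0$ for every $\lambda$.

### The contours

A *nested contour* is a product $\Gamma=\partial U_1\times\dots\times\partial U_n$, where each $U_i\subset\mathbb C$ is a finite union of open discs with disjoint closures, and
$$0\in U_1,\qquad \overline U_i+a\subset U_{i+1}\quad\text{for }a\in\{0,t_1,t_2,-s\}.$$
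In particular, $U_n$ contains every diagram with at most $n$ boxes. The circles $|z_i|=R_i$ form a nested contour whenever $R_1>0$ and $R_{i+1}>R_i+|t_1|+|t_2|$.

Call $\Gamma$ *small* if no $D_N$ has a zero on $(\overline U_n)^n$. The circles above are small if $2R_n+|t_1|+|t_2|<|t_3|$. Small contours exist for all our $t$: take $U_i$ to be the union of the discs of radius $i\varepsilon$ about the points $at_1+bt_2$, with integers $|a|,|b|<i$ and $\varepsilon$ sufficiently small.

### The theorems

**Theorem A (the vertex).** *Let $\gamma$ be a symmetric polynomial and $\Gamma$ a nested contour. If $\Gamma$ is small, or if $D_N$ divides $\gamma$, then*
$$\operatorname{Coeff}_{q^N}\mathrm Z^{\rm bare}(\vec m\mid\gamma)=\int_\Gamma\Omega_n\,\gamma(z)\sum_{k\in\mathbb N^n,\ |k|=N}\Pi_k(z)\,C_{\vec m}(z,k).$$

For the gluing, put
$$p_\lambda(z)=\prod_{i=1}^n\prod_{a\in\operatorname{Add}\lambda}(z_i-a),\qquad J_{\lambda,N}(z)=e_\lambda\,\frac{p_\lambda(z)D_N(z)}{p_\lambda(\lambda)D_N(\lambda)}.$$
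A diagram $\mu\ne\lambda$ of the same size contains an addable box of $\lambda$, namely any minimal box of $\mu\setminus\lambda$. Hence
$$J_{\lambda,N}(\mu)=\delta_{\lambda\mu}\,e_\lambda\qquad(|\mu|=|\lambda|=n).\tag{3}$$
So $J_{\lambda,N}$ represents the class of the fixed point $\lambda$. Define
$$\Phi_{\lambda,\vec m}=\Omega_n\sum_{k\in\mathbb N^n}q^{|k|}J_{\lambda,|k|}(z)\,\Pi_k(z)\,C_{\vec m}(z,k),$$
$$\mathrm F^d_{\vec m,\vec l}=\sum_{|\lambda|=n}q^{\chi_\lambda}\,\mathsf e(-E_\lambda)\ \Phi_{\lambda,\vec m}(z_1,\dots,z_n)\wedge\Phi'_{\lambda,\vec l}\,(z_{n+1},\dots,z_{2n}).$$

**Theorem B (the main theorem).** *For all $n,d_1,d_2,\vec m,\vec l$ and $0\ll R_1\ll\dots\ll R_{2n}$, we have, coefficientwise in $q$,*
$$\mathrm Z^X_{\mathrm{PT},n[\mathbb P^1]}\Big(\prod_r\mathrm{ch}_{m_r}([0])\prod_r\mathrm{ch}_{l_r}([\infty])\Big)=\int_{|z_i|=R_i}\mathrm F^d_{\vec m,\vec l}\,.$$
*The formula also holds on the product of a small contour for $t$ and a small contour for $t'$. In that case the $J_{\lambda,N}$ may be replaced by any symmetric polynomials satisfying (3), for instance ones independent of $N$, as in [O].*

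## 3. Proof

### One rational function

For a diagram $\lambda$ put
$$Y_\lambda(z)=\frac1z\prod_{b\in\lambda}\omega(z-b).$$

**Lemma 1.** *For every diagram $\lambda$, the number $e_\lambda$ is well defined and nonzero, and*
$$Y_\lambda(z)=\frac{\prod_{b\in\operatorname{Rem}\lambda}(z-b-s)}{\prod_{b\in\operatorname{Add}\lambda}(z-b)},\tag{4}$$
$$\sum_{b\in\operatorname{Rem}\lambda}\frac{\operatorname{Res}_{z=b}Y_{\lambda\setminus b}}{e_{\lambda\setminus b}}=\frac{|\lambda|\,t_1t_2}{e_\lambda}.\tag{5}$$

*Proof.* Let $\lambda_0\ge\dots\ge\lambda_{r-1}>\lambda_r=0$ be the row lengths. The product telescopes along each row, giving
$$Y_\lambda(z)=\frac{\prod_{j=1}^{r}(z-\lambda_{j-1}t_1-jt_2)}{\prod_{j=0}^{r}(z-\lambda_jt_1-jt_2)}.$$
Cancelling the factors with $\lambda_{j-1}=\lambda_j$ gives (4).

Let $b\in\operatorname{Rem}\lambda$ and $\mu=\lambda\setminus b$. Since $\overline P=e^{-s}P$, we have $T_\lambda-T_\mu=\Delta(b)$, where
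$$\Delta(z)=e^{z}(1-\overline P\,\overline{Q}_\mu)+e^{-z-s}(1-PQ_\lambda).$$
Applying $\mathsf e$ to the two summands gives $1/Y_\mu(z)$ and $-1/Y_\lambda(z+s)$. By (4), the only terms of $\Delta(z)$ whose exponent vanishes at $z=b$ are $e^{z-b}-e^{b-z}$. These cancel in $\Delta(b)$, and they contribute the factor $-1$ to $\mathsf e(\Delta(z))$. So by induction $T_\lambda$ has no constant term, and
$$\frac{e_\lambda}{e_\mu}=\lim_{z\to b}\frac1{Y_\mu(z)Y_\lambda(z+s)}=\frac{\operatorname{Res}_{z=b+s}(1/Y_\lambda)}{\operatorname{Res}_{z=b}Y_\mu}.$$
The left side of (5) is therefore $1/e_\lambda$ times the sum of all finite residues of $1/Y_\lambda$. Since $1/\omega(y)=1+\frac{t_1t_2}{y(y-s)}$, we have
$$1/Y_\lambda(z)=z+|\lambda|\,t_1t_2\,z^{-1}+O(z^{-2})\qquad(z\to\infty).$$
So that sum is $|\lambda|\,t_1t_2$. ∎

### The residue identity

The symbol $[y]_m$ contains the unshifted factor $y$ exactly when $m>0$. So, up to sign, the factors of $\Pi_k$ that do not involve $t_3$ multiply to
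$$A_k(z)=\prod_{j:\ k_j>0}(z_j+s)\prod_{i,j:\ k_i<k_j}\omega(z_i-z_j)^{-1}.$$
We will use the following observation.

$(*)$ *If $k\in\mathrm{RPP}(\lambda)$, no linear factor in the numerator or denominator of $A_k$ vanishes at $z=\lambda$.*

Indeed, $-s$ is not a box. If $z_i-z_j\in\{0,t_1,t_2,s\}$, then $z_i\ge z_j$ as boxes, and so $k_i\ge k_j$.

**Proposition 2.** *Let $\Gamma$ be a nested contour. Let $g_k(z)$, $k\in\mathbb N^n$, be holomorphic near $(\overline U_n)^n$, zero for all but finitely many $k$, and invariant under simultaneous permutations of the $k_i$ and the $z_i$. Then*
$$\int_\Gamma\Omega_n\sum_kA_k(z)g_k(z)=\sum_{|\lambda|=n}\frac1{e_\lambda}\sum_{\rho\in\mathrm{RPP}(\lambda)}A_\rho(\lambda)g_\rho(\lambda).$$

*Proof.* Put $G_k=A_kg_k$. It is a symmetric function of $n$ points $z_i$ carrying labels $k_i$. We use induction on $n$, the case $n=0$ being trivial.

*Step 1: integrate out the first $n-1$ variables.* Fix $z=z_n\in\partial U_n$ and $m=k_n$, and let $\kappa=(k_1,\dots,k_{n-1})$. Since $\omega(-y)=\omega(y+s)$,
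$$\frac1z\prod_{i<n}\omega(z-z_i)\cdot\frac{A_k}{A_\kappa}=\Big[\frac1z\prod_{i<n,\ k_i\le m}\omega(z-z_i)\Big]\Big[(z+s)\prod_{k_i<m}\omega(z+s-z_i)^{-1}\Big],\tag{6}$$
where the second bracket is omitted if $m=0$.

The right side is symmetric in the first $n-1$ labelled points. Its poles in those variables lie on $z-z_i\in\{0,t_1,t_2,-s\}$, so it is holomorphic near $(\overline U_{n-1})^{n-1}$. Apply the induction hypothesis to its product with $g_k$. The integral becomes
$$\frac1{nt_1t_2}\sum_{|\mu|=n-1}\frac1{e_\mu}\sum_{\rho\in\mathrm{RPP}(\mu)}\ \sum_{m\ge0}\ \int_{\partial U_n}f_{\rho,m}(z)\,\frac{dz}{2\pi\mathrm i},\tag{7}$$
where $f_{\rho,m}(z)=Y_\mu(z)\,G_{(\rho,m)}(\mu,z)$. Only finitely many terms are nonzero.

*Step 2: find the poles.* The subsets $\alpha=\{\rho\le m\}$ and $\beta=\{\rho<m\}$ of $\mu$ are Young diagrams. By (6), $f_{\rho,m}$ is a function holomorphic near $\overline U_n$ times
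$$Y_\alpha(z)/Y_\beta(z+s),$$
with the denominator omitted if $m=0$. By (4), its poles lie in $\operatorname{Add}\alpha\sqcup\operatorname{Rem}\beta$, which is contained in $U_n$.

Extend $\rho$ by $\infty$ outside $\mu$. Lowering the value at a box $b$ to $m$ keeps $\rho$ weakly increasing exactly when $b\in\operatorname{Add}\alpha$. Raising it to $m$ does so exactly when $b\in\operatorname{Rem}\beta$. Hence the residues in (7) are indexed by the triples $(\rho,m,b)$ such that **resetting the value at $b$ to $m$ gives a reverse plane partition $\tilde\rho\neq\rho$.**

*Step 3: the residues with $b\in\mu$ cancel in pairs.* Let $l=\rho(b)\ne m$. The map $(\rho,m,b)\mapsto(\tilde\rho,l,b)$ is an involution without fixed points on these triples.

Let $H(v,w)$ be the value of $G$ on the boxes of $\mu\setminus b$ labelled by $\rho$, a point $v$ labelled $l$, and a point $w$ labelled $m$. By symmetry,
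$$f_{\rho,m}(z)+f_{\tilde\rho,l}(z)=Y_\mu(z)\big(H(b,z)+H(z,b)\big).$$
By $(*)$ for $\rho$ and for $\tilde\rho$, every factor of $H$ is holomorphic at $(b,b)$ except the factor $\omega(\pm(v-w))^{-1}$ linking $v$ and $w$. So $H=h(v,w)/(v-w)$ with $h$ holomorphic near $(b,b)$, and
$$H(b,z)+H(z,b)=\frac{h(z,b)-h(b,z)}{z-b}$$
is holomorphic at $b$. By (4), so is $Y_\mu$. The two residues therefore cancel.

*Step 4: the residues with $b\notin\mu$ give the answer.* These triples correspond bijectively to pairs consisting of a reverse plane partition $\tilde\rho$ on a diagram $\lambda$ of size $n$ and a box $b\in\operatorname{Rem}\lambda$, with $\mu=\lambda\setminus b$. By $(*)$ and (4), the residue is $G_{\tilde\rho}(\lambda)\operatorname{Res}_{z=b}Y_\mu$. So (7) equals
$$\frac1{nt_1t_2}\sum_{|\lambda|=n}\ \sum_{\tilde\rho\in\mathrm{RPP}(\lambda)}G_{\tilde\rho}(\lambda)\sum_{b\in\operatorname{Rem}\lambda}\frac{\operatorname{Res}_{z=b}Y_{\lambda\setminus b}}{e_{\lambda\setminus b}}.$$
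Now apply (5). ∎

### Proof of Theorem A

Set $g_k=\gamma\,C_{\vec m}\,\Pi_k/A_k$ for $|k|=N$, and $g_k=0$ otherwise. This family is symmetric. The denominator of $\Pi_k/A_k$ divides $D_N$, so under either hypothesis $g_k$ is holomorphic near $(\overline U_n)^n$. By Proposition 2, the integral equals
$$\sum_{|\lambda|=n}\frac{\gamma(\lambda)}{e_\lambda}\sum_{\rho\in\mathrm{RPP}(\lambda),\ |\rho|=N}\Pi_\rho(\lambda)\,C_{\vec m}(\lambda,\rho).$$
No linear factor of $\Pi_\rho$ vanishes at $\lambda$, by $(*)$ and the independence of the $t_i$. So (2) specializes to $\Pi_\rho(\lambda)=\mathsf e(-V_\rho)$. ∎

### Proof of Theorem B

The first $n$ circles form a nested contour for $t$, and the last $n$ form one for $t'$. Since $D_N$ divides $J_{\lambda,N}$, Theorem A and (3) give
$$\int\Phi_{\lambda,\vec m}=W_\lambda(\vec m),\qquad\int\Phi'_{\lambda,\vec l}=W'_\lambda(\vec l\,).$$
Hence $\int\mathrm F^d_{\vec m,\vec l}$ is the right side of (1). On small contours Theorem A needs no divisibility, so only (3) is used. ∎

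## 4. Comparison with the printed formulas

Theorem B is Theorem 1.0.1 of [O], with its large circles. Theorem A is the corrected form of Theorem 3.2.1 of [O], where $\gamma$ is a product of elementary symmetric polynomials. Apart from rescaling the $z_i$ by $t_3$ and reversing their order, the differences are as follows.

1. **Poles involving $t_3$.** Some hypothesis like the one in Theorem A is necessary. For $n=1$ we have $\Pi_1(z)=(z+s)/(t_3-z)$, and the localization weight is $\Pi_1(0)=s/t_3$. But the integral of $\Pi_1(z)\,dz/(2\pi\mathrm i z)$ over a large circle is $-1$. One must either keep such poles outside the contour or choose a representative $\gamma$ that clears them. Theorem A allows both. Neither restricts the class, because $\sum_\lambda\gamma(\lambda)J_{\lambda,N}/e_\lambda$ is divisible by $D_N$ and agrees with $\gamma$ at every fixed point.

2. **The pair factor.** Put $y=(z_i-z_j)/t_3$, $a_r=t_r/t_3$ and $m=k_j-k_i$, and let $(y)_m$ be the usual Pochhammer symbol. The $(i,j)$ and $(j,i)$ factors of $\Pi_k$ multiply to
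$$\frac{y+m}{y}\cdot\frac{(y-a_1)_m\,(y-a_2)_m\,(y+a_1+a_2+1)_m}{(y+a_1+1)_m\,(y+a_2+1)_m\,(y-a_1-a_2)_m}.$$
The factor printed in [O] omits $(y+m)/y$ and the shifts by $1$, and is inverted. It vanishes at the fixed point $\lambda=(0,t_1)$, $\rho=(0,1)$, whose true weight is nonzero.

3. **Normalizations.** We have restored the factors $(t_1t_2)^{-n}$, $(-1)^{|k|}$ (contained in $\prod_i[z_i]_{-k_i}$) and $q^{\chi_\lambda}$. The signs of $k_i$ in $C_{\vec m}$ and of $d_i$ in $t_i'$ are those dictated by [PT].

As a check, take $n=1$ and no insertions. The vertex is $\sum_kq^k\Pi_k(0)=(1+q)^{s/t_3}$. For $d_1=d_2=-1$ we have $E_\lambda=0$, $\chi_\lambda=1$ and $s'/t_3'=-s/t_3-2$. Theorem B then gives $q/(1+q)^2$, the known series of the resolved conifold.
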